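# The structure of quasiconformal maps on non-rigid Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the quasiconformal maps of a non-rigid Carnot group in terms of its largest rigid quotient. A biLipschitz map that is affine on this quotient is affine modulo a normal subgroup of step at most two. When there is no Euclidean or Heisenberg factor, the map is given along that subgroup by symplectomorphisms and a linear system of equations. If the rigid quotient is trivial, this accounts for all quasiconformal maps.

**Mathematics Subject Classification.** 22E25, 30L10, 53C17.

## 1. Introduction

We determine the form of quasiconformal maps on non-rigid Carnot groups. Xie [X2] proved that on most of these groups such maps are biLipschitz. Kleiner, Müller and Xie [KMX2] settled the remaining cases: the only exceptions are the Euclidean groups and the real Heisenberg groups. This leaves the question of what the maps are. We show that, however large the step of the group, the flexibility caused by non-rigidity is confined to a normal subgroup of step at most two.

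Let $N$ be a Carnot group with Lie algebra $\mathfrak n=V_1\oplus\cdots\oplus V_r$. A map is *affine* if it is a graded automorphism followed by a left translation. The *rank* of a vector $X$ is the rank of $\operatorname{ad}X$. By Ottazzi and Warhurst [OW], $N$ is non-rigid exactly when $V_1\otimes\mathbb C$ contains a nonzero vector of rank at most one.

Every Carnot group $N$ has a largest rigid quotient $N_0$, possibly trivial, and every biLipschitz self-map of $N$ descends to $N_0$ (Section 2.2 and Lemma 3.2). Let $\Gamma(N)$ be the group of biLipschitz self-maps of $N$ that induce an affine map of $N_0$. For $W\subset V_1$, write $\langle W\rangle$ for the subalgebra and $I(W)$ for the ideal generated by $W$. For $u:N\to\mathfrak n$, put
$$F_u(x)=x\cdot\exp u(x).$$

**Theorem 1.1.** *Let $N$ be a Carnot group. There is a subspace $U\subset V_1$, invariant under graded automorphisms, such that the following hold for $\mathfrak k=I(U)$.*

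1. *$[\mathfrak k,[\mathfrak n,\mathfrak k]]=0$. In particular, $\mathfrak k$ has step at most two.*
2. *$U=U_0\oplus B_1\oplus\cdots\oplus B_m$, where $[U_0,\mathfrak k]=0$ and $[B_j,B_l]=0$ for $j\ne l$. Each $\langle B_j\rangle=B_j\oplus\mathbb Rz_j$ is a real Heisenberg algebra with $[B_j,\mathfrak n]=\mathbb Rz_j$.*
3. *Every element of $\Gamma(N)$ has the form $\alpha\circ F_u$, where $\alpha$ is affine and $u$ takes values in $\mathfrak k$.*

We can also say which functions $u$ occur. Let $u_a$ be the $V_a$-component of $u$, and let $v_j$ be the $B_j$-component of $u_1$. Elements of $\mathfrak n$ act on functions as left invariant vector fields.

**Theorem 1.2.** *Suppose $N$ has no Euclidean or real Heisenberg direct factor. Then $\Gamma(N)$ consists exactly of the maps $\alpha\circ F_u$, where $\alpha$ is affine and $u:N\to\mathfrak k$ satisfies the following conditions.*

*(a) $u$ is continuous and constant on the cosets of the center of $\exp\mathfrak k$, and $u_1$ is Lipschitz.*

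*(b) $v_j$ is constant along $B_l$ for $l\neq j$. The maps $b\mapsto b+v_j(x\exp b)$, $x\in N$, are uniformly biLipschitz symplectomorphisms of $B_j$.*

*(c) For all $X\in V_1$, in the sense of distributions,*
$$Xu_2+[X,u_1]=\tfrac12\sum_j[v_j,Xv_j],\qquad Xu_{a+1}+[X,u_a]=0\quad(a\ge2).$$

Once the $v_j$ are given, (c) is a linear system for the other components of $u$. When $m=0$ it reduces to the equation of contact vector fields,
$$Xu_{a+1}+[X,u_a]=0\qquad(X\in V_1,\ 1\le a<r).\tag{1.1}$$

**Corollary 1.3.** *Let $N$ be as in Theorem 1.2. Then every element of $\Gamma(N)$ has constant Jacobian. If any two rank one elements of $V_1$ commute, then $\Gamma(N)$ is generated by the affine maps and an abelian normal subgroup, which is a vector space of solutions of (1.1).*

The next statement is a global counterpart of the criterion in [OW].

**Corollary 1.4.** *For any Carnot group $N$, the group $\Gamma(N)$ consists of affine maps if and only if (1.1) has no nonzero solution $u\in\mathcal H_\pi^\infty\otimes\mathfrak n$ in any non-trivial irreducible unitary representation $\pi$ of $N$.*

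Here $\mathcal H^\infty_\pi$ is the space of smooth vectors. In [X2], non-affine maps are built from real elements of rank one. Example 6.3 shows that they can also exist when there are no such elements.

If $N_0$ is trivial, then $\Gamma(N)$ is the whole biLipschitz group. This is the case for all jet spaces and for all 2-step groups with $\dim V_2\le 2$. The same holds whenever the biLipschitz maps of $N_0$ are known to be affine, as for the quaternionic Heisenberg groups [P2]. Kleiner, Müller and Xie [KMX1] conjecture that quasiconformal maps of rigid groups are smooth, and smooth global ones are affine [CO]. Under their conjecture, $\Gamma(N)$ is always the whole biLipschitz group. We neither prove nor use that conjecture. Without it, our results describe all the ways in which two maps inducing the same map on $N_0$ can differ.

The closest earlier result is Xie's description of the quasiconformal maps of model filiform groups [X1]. Lifts of symplectomorphisms to the Heisenberg group appear in [CT]. Our comparison of a map on parallel cosets follows an idea used in [X2], [LX] and [DFX]. The last of these papers obtains a normal form with shear maps for certain homogeneous groups that are not Carnot.

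Section 2 fixes notation and states the results we quote. In Section 3 we study ideals whose cosets are preserved. Section 4 contains the main argument, an induction on dimension. The results above are deduced in Section 5. In Section 6 we construct maps and give examples.

## 2. Preliminaries

In this section we recall the Pansu differential, define $N_0$, and record some known theorems.

### 2.1 The Pansu differential

Let $d$ be a Carnot metric on $N$ and put $\|x\|=d(1,x)$. The $V_a$-component $x_a$ of $\log x$ satisfies $|x_a|\le C\|x\|^a$. For fixed $g$, the $V_a$-component of $k^{-1}gk$ is $O(1+\|k\|^{a-1})$. Hence, for fixed $x,x'$,
$$d(xk,x'k)=o(\|k\|)\quad\text{as }\|k\|\to\infty.\tag{2.1}$$
We identify subalgebras with the corresponding subgroups when no confusion can arise. A *$Y$-line* is a curve $t\mapsto x\exp tY$. We say that $Y$ *kills* a function $\varphi$ if $Y\varphi=0$ as a distribution.

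Let $F$ be a Lipschitz map between Carnot groups, with first layer component $F_1$. By [P2], $F$ has a differential $dF(x)$ almost everywhere. It is a graded homomorphism, and $XF_1=dF(x)X$ for $X\in V_1$. If $F$ is a biLipschitz self-map, then $dF(x)$ is an automorphism, the chain rule holds, and the Jacobian is $|\det dF|$.

A horizontal curve is determined by its initial point and its projection to $V_1$. This has two consequences.

* If $F,G$ are Lipschitz and $F_1-G_1$ is constant, then $F$ and $G$ differ by a left translation.
* If $F$ is biLipschitz and $dF(x)W=W$ a.e., where $W\subset V_1$, then $F$ permutes the left cosets of $\langle W\rangle$. The maps
$$f_x(k)=F(x)^{-1}F(xk)\tag{2.2}$$
are then biLipschitz self-maps of the Carnot group $\langle W\rangle$.

**Lemma 2.1.** *Let $\varphi$ be Lipschitz and $Y\in V_1$. If $Y\varphi$ is constant along almost every $Y$-line, then it is constant.*

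*Proof.* By continuity, $\varphi$ is affine on every $Y$-line. By (2.1), all the slopes agree. ∎

### 2.2 Elements of rank at most one

Let $R=R(\mathfrak n)\subset V_1$ be the subspace whose complexification is spanned by the vectors of rank at most one. Let $R_0=\{v\in R:[v,R]=0\}$. Both subspaces are invariant under graded automorphisms.

If $e\in V_1\otimes\mathbb C$ has rank one, then the image of $\operatorname{ad}e$ lies in $V_2\otimes\mathbb C$. So $R$ centralizes $[\mathfrak n,\mathfrak n]$. Since the centralizer of an ideal is an ideal,
$$[I(R),[\mathfrak n,\mathfrak n]]=0.\tag{2.3}$$

Divide $\mathfrak n$ by $I(R)$, and repeat until the quotient has $R=0$. Call the result $\mathfrak n_0$, with group $N_0$. A graded surjection onto an algebra with $R=0$ kills $R(\mathfrak n)$, so by induction it factors through $\mathfrak n_0$. Thus $N_0$ is the largest rigid quotient of $N$. It does not change if we first divide $\mathfrak n$ by $I(P)$ for some $P\subset R$.

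The next lemma is a variant of the results in Section 4 of [X2].

**Lemma 2.2.** *If $R_0=0$, then $V_1=E_1\oplus\cdots\oplus E_p\oplus C$, where the summands commute with each other, $R=\bigoplus E_i$, and each $\langle E_i\rangle$ is a real or complex Heisenberg algebra. Graded automorphisms preserve $C$ and permute the $E_i$. Moreover, $I(R)=R\oplus[R,R]$.*

*Proof.* For a complex line $\ell\subset V_2\otimes\mathbb C$, let $E_\ell=\{e\in V_1\otimes\mathbb C:[e,\mathfrak n]\subset\ell\}$. These spaces span $R\otimes\mathbb C$, and distinct ones commute. As $R_0=0$, the bracket is nondegenerate on each of them, so their sum is direct.

Every linear map $E_\ell\to\ell$ is the bracket with an element of $E_\ell$. Hence the centralizer $C$ of $R$ in $V_1$ is a complement of $R$. The $E_i$ are the real parts of the nonzero spaces $E_\ell$ with $\ell=\bar\ell$, and of the nonzero spaces $E_\ell\oplus E_{\bar\ell}$ with $\ell\ne\bar\ell$. Finally, $[V_1,R]=[R,R]$ is central by (2.3) and the Jacobi identity. ∎

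We call the $E_i$ the real and complex *blocks*. A Carnot group with $V_1=R$ and $R_0=0$ is a *block sum*.

### 2.3 Previous results

The first theorem combines Pansu's description of the asymptotic cone [P1] with his differentiability theorem [P2]. One differentiates the biLipschitz map induced on the cone and takes a diagonal sequence.

**Theorem 2.3.** *Let $J$ be a simply connected nilpotent Lie group with a left invariant Riemannian metric, and let $p:J\to\mathfrak j/[\mathfrak j,\mathfrak j]$ be the abelianization. For every quasiisometry $\Phi$ of $J$ there are $k_i\in J$, $t_i\to\infty$ and $L\in GL(\mathfrak j/[\mathfrak j,\mathfrak j])$ such that*
$$t_i^{-1}\big(p\Phi(k_i\exp t_iY)-p\Phi(k_i)\big)\to L\,p(\exp Y)\qquad\text{for all }Y\in\mathfrak j.$$

**Theorem 2.4.** *(1) [KMX1] Quasiconformal self-maps of a complex Heisenberg group are affine.*

*(2) [KMX2] Let $G$ be a non-rigid Carnot group that is not Euclidean and not a real or complex Heisenberg group. There are a subspace $0\ne W\subsetneq V_1$ and a finite set $\mathcal A$ of graded automorphisms with the following property. For every quasisymmetric self-map $f$ of $G$, there is $\Phi\in\mathcal A$ such that $\Phi\circ f$ preserves the foliation by left cosets of $\langle W\rangle$.*

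We use this theorem only through the following consequence.

**Proposition 2.5.** *Let $f,g$ be biLipschitz self-maps of a block sum, with $f_1(k)-g_1(k)=o(\|k\|)$. Then for almost all $k,l$, the map $df(k)\,dg(l)^{-1}$ preserves every block and is the identity on every complex block.*

*Proof.* It suffices to show, for a single map $f$, that $df$ induces a constant permutation $\sigma$ of the blocks and is constant on each complex block. Indeed, $f$ then maps $\langle E_i\rangle$ onto a coset of $\langle E_{\sigma(i)}\rangle$. So on $\langle E_i\rangle$ the function $f_1$ takes values in a translate of $E_{\sigma(i)}$ and grows linearly along some sequence. It is affine there if $E_i$ is complex. Thus $\sigma$ and these constant restrictions depend only on $f_1$ modulo $o(\|k\|)$.

We induct on the number of blocks. For one block, use Theorem 2.4(1) if it is complex; if it is real there is nothing to prove.

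For several blocks, take $W$ from Theorem 2.4(2). Applying that statement to automorphisms shows that $W$ has a finite orbit under them. So $W$ is invariant under the connected group $\prod_i Sp(E_i)$, with real or complex symplectic factors. The blocks are inequivalent irreducible modules for this group, so $W$ is a sum of blocks.

After composing $f$ with an automorphism, $df$ preserves $W$. It then also preserves the centralizer $W'$ of $W$, which is the sum of the other blocks. By (2.1), the induction hypothesis applies to any two of the maps (2.2) on $\langle W\rangle$, and likewise on $\langle W'\rangle$. This gives the claim. ∎

## 3. Ideals whose cosets are preserved

The goal of this section is to show that a preserved ideal forces part of the differential to be constant.

### 3.1 A single map

The first lemma is a form of the Mautner phenomenon.

**Lemma 3.1.** *If $\varphi:N\to\mathbb R$ is Lipschitz, then $\{Y\in\mathfrak n:Y\varphi=0\}$ is an ideal.*

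*Proof.* Suppose $Y\varphi=0$, and let $X\in V_1$. Then $Y^kX\varphi=((\operatorname{ad}Y)^kX)\varphi$, which vanishes for $k\ge r$. So the bounded function $X\varphi$ is a polynomial along almost every $Y$-line, and hence constant along it. Therefore $[Y,X]\varphi=YX\varphi=0$. ∎

**Lemma 3.2.** *Let $F$ be a biLipschitz self-map of $N$.*

1. *If $W\subset V_1$ and $dF(x)W=W$ a.e., then $F$ induces a biLipschitz self-map of $N/I(W)$.*
2. *If a graded ideal $\mathfrak j$ kills $F_1(x)-x_1$, then $dF(x)|_{\mathfrak j}$ is a.e. equal to a constant $M$, and $F(x\exp Y)=F(x)\exp MY$ for $Y\in\mathfrak j$.*

*Proof.* (1) Let $q:N\to N/I(W)$ be the projection. The function $F_1$ mod $W$ is killed by $W$, and hence by $I(W)$. As $I(W)$ is normal, this function is also invariant under left translation by each $k\in I(W)$. So $qF(kx)=c(k)\,qF(x)$ for a homomorphism $c$.

If $k=x\exp(e)x^{-1}$ with $e\in W$, then $qF(kx)=qF(x\exp e)=qF(x)$, so $c(k)=1$. Such elements generate $I(W)$. Hence $F$ descends, and so does $F^{-1}$. The induced maps are Lipschitz because the quotient metric is the distance between cosets.

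(2) In the same way, $F(kx)=c(k)F(x)$ for a continuous homomorphism $c:\exp\mathfrak j\to N$. So $k\mapsto F(x)^{-1}F(xk)$ is a homomorphism, with Lie algebra map
$$M_x=\operatorname{Ad}_{F(x)}^{-1}\circ\, c_*\circ\operatorname{Ad}_x .$$
For $Y\in\mathfrak j\cap V_a$ we have $\|\exp tM_xY\|\le C|t|^{1/a}$ for all $t$. This forces $M_xY\in V_a$. Inner automorphisms differ from the identity by terms that raise degree, so $M_x$ is the degree zero part of $c_*$. It is therefore independent of $x$. ∎

**Lemma 3.3.** *Suppose a biLipschitz map $F$ permutes the cosets of a graded ideal $\mathfrak j$. Then for each $X\in V_1$, the operator induced by $\operatorname{ad}(dF(x)X)$ on $\mathfrak j/[\mathfrak j,\mathfrak j]$ is a.e. independent of $x$.*

*Proof.* We may assume $F(1)=1$. For $y\in N$ and $k\in J=\exp\mathfrak j$, write
$$F(ky)=\Phi_y(k)F(y),\qquad F(yk)=F(y)\Psi_y(k).$$
The map $\Psi_y$ is biLipschitz for the proper left invariant metric $d|_J$, so it is a quasiisometry of $J$. Also $F(k)^{-1}F(ky)$ is bounded in $k$, so $\Phi_y$ is at bounded distance from $F|_J$.

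Apply Theorem 2.3 to $F|_J$. The same $k_i$, $t_i$ and $L$ then work for every $\Phi_y$. The corresponding limit for $\Psi_y$, at the base points $y^{-1}k_iy$, is
$$L_y=\operatorname{Ad}_{F(y)}^{-1}L\operatorname{Ad}_y .$$

We claim that $L_y$ preserves degrees. Let $Y\in\mathfrak j\cap V_a$, and cut a long $Y$-segment into pieces of parameter length $s$. On each piece, the degree $b$ component of $p\Psi_y$ changes by at most $Cs^{b/a}$. So the degree $b$ component of $L_yY$ is at most $Cs^{b/a-1}$ for every $s>0$. It therefore vanishes unless $b=a$.

Taking $y=1$ shows that $L$ preserves degrees. Comparing degree zero parts then gives $L_y=L$ for all $y$. Hence $\operatorname{Ad}_{F(y)}=L\operatorname{Ad}_yL^{-1}$ on $\mathfrak j/[\mathfrak j,\mathfrak j]$. The degree one part of this identity is $\operatorname{ad}F_1(y)=L(\operatorname{ad}y_1)L^{-1}$. Now differentiate along $X$. ∎

### 3.2 Groups of maps

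Let $\Gamma$ be a group of biLipschitz self-maps of $N$. Let $H=H(\Gamma)$ be the smallest closed group of graded automorphisms that contains the *ratios* $dF(x)\,dF(y)^{-1}$ for all $F\in\Gamma$ and almost all $x,y$. Call $\Gamma$ *normalized* if $dF(x)\in H$ a.e. for every $F\in\Gamma$. The *flexible subspace* of $\Gamma$ is the $H$-invariant subspace
$$U=\sum_{A\in H}(A-1)V_1 .$$
To show that $H$ lies in a given closed group, it is enough to check the ratios. We do this repeatedly without comment.

**Corollary 3.4.** *Let $\Gamma$ be normalized.*

1. *If $W\subset V_1$ is $H$-invariant, then $\Gamma$ induces a normalized group on $N/I(W)$. Its flexible subspace is the image of $U$.*
2. *If $\Gamma$ permutes the cosets of a graded ideal $\mathfrak j$, then $[U,\mathfrak j]\subset[\mathfrak j,\mathfrak j]$.*
3. *Let $\mathfrak j$ be one of the following:*
   * *$I(W)$, where $H$ fixes $W\subset V_1$ pointwise;*
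   * *$[E,E]\cap[C,C]$, where $V_1=E\oplus C$ is an $H$-invariant splitting with $[E,C]=0$.*

   *Then $H$ fixes $\mathfrak j$ pointwise, and $F(xk)=F(x)k$ for $F\in\Gamma$ and $k\in\exp\mathfrak j$.*

*Proof.* Parts (1) and (2) follow from Lemmas 3.2(1) and 3.3.

For (3), we check that $\mathfrak j$ kills $F_1(x)-x_1$. In the first case this is Lemma 3.1. In the second case $\mathfrak j$ is central, the $E$-component of $F_1$ is killed by $C$, and the $C$-component is killed by $E$. So both components are killed by $\mathfrak j$.

By Lemma 3.2(2), the ratios fix $\mathfrak j$ pointwise. Hence so do $H$ and $dF(x)$, and the map $M$ of that lemma is the identity. ∎

Call $W\subset V_1$ *small* if $[I(W),[\mathfrak n,I(W)]]=0$. Subspaces of small subspaces are small, and $R$ is small by (2.3). If $W$ is small, then $[I(W),I(W)]=[W,W]$, and this space is central by the Jacobi identity.

**Lemma 3.5.** *Let $\Gamma$ be normalized, and let $W$ be small and $H$-invariant. Put $\mathfrak i=I(W)$ and $D=[W,W]$. Then for all $A\in H$,*
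$$[U,\mathfrak i]\subset D,\qquad [V_1,(A-1)W]\subset D,\qquad (A-1)[\mathfrak n,\mathfrak i]\subset D .$$

*Proof.* The first inclusion follows from Corollary 3.4(1) and (2).

For the second, fix $F\in\Gamma$, $X\in V_1$ and $e\in W$. Put $Y=[X,e]$, which commutes with $e$. Both $F(x\exp se)\in F(x)\exp(W\oplus D)$ and
$$F(x\exp se\,\exp tY)\in F(x\exp tY)\exp(W\oplus D).$$
Since $\mathfrak i/D$ is abelian, the $V_2$-component of $F(x)^{-1}F(x\exp tY)$ is unchanged modulo $D$ when $x$ is replaced by $x\exp se$. Divide by $t$ and let $t\to0$. It follows that $dF(x)Y$ mod $D$ is constant along almost every $e$-line.

By the first inclusion,
$$dF(x)Y=[dF(x)X,dF(x)e]\equiv[X,dF(x)e]\pmod D.$$
The right side is the derivative along $e$ of the Lipschitz function $[X,F_1]$. By Lemma 2.1 it is constant modulo $D$. So the second inclusion holds for the ratios, and hence for $H$.

The third inclusion follows by induction on the degree of $Y\in\mathfrak i$ from the identity
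$$(A-1)[X,Y]=[(A-1)X,AY]+[X,(A-1)Y]$$
and the fact that $D$ is central. ∎

## 4. The flexible subspace

In this section we prove the following theorem, which is the core of the paper.

**Theorem 4.1.** *Let $\Gamma$ be a normalized group whose flexible subspace $U$ maps to zero in $\mathfrak n_0$. Put $U_0=\{v\in U:[v,U]=0\}$. Then:*

1. *$U$ is small.*
2. *$U/U_0$ is a direct sum of irreducible $H$-modules $W_j/U_0$, with $\dim[W_j,W_j]=1$ and $[W_j,W_l]=0$ for $j\ne l$.*
3. *These summands are the only irreducible submodules of $U/U_0$.*

We induct on $\dim\mathfrak n$. If $R=0$, then $\mathfrak n=\mathfrak n_0$ and $U=0$. So assume $R\neq0$. Put $P=R_0$ if $R_0\ne0$, and $P=R$ otherwise. Let
$$\mathfrak i=I(P),\qquad\mathfrak k=I(U),\qquad \mathfrak k^+=[\mathfrak n,\mathfrak k]=\bigoplus_{a\ge2}\mathfrak k\cap V_a .$$
A bar denotes the image in $\mathfrak n/\mathfrak i$. By Corollary 3.4(1) and the induction hypothesis, the theorem holds for $\bar U$. We write $(\bar U)_0=\{v\in \bar U:[v,\bar U]=0\}$.

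### 4.1 The flexible subspace is small

*Proof of Theorem 4.1(1).* By induction,
$$[\mathfrak k,\mathfrak k^+]\subset\mathfrak i\cap(V_3\oplus\cdots\oplus V_r).\tag{4.1}$$
If $R_0=0$, the right side vanishes by Lemma 2.2. So let $P=R_0\neq 0$. Then $[P,P]=0$, and Lemma 3.5 gives
$$[U,\mathfrak i]=0,\qquad H\text{ fixes }[\mathfrak n,\mathfrak i]\text{ pointwise}.\tag{4.2}$$
In particular, $H$ fixes $[\mathfrak k,\mathfrak k^+]$ pointwise.

*Step 1: $[U,[U,U]]=0$.* Lift the decomposition of $\bar U/(\bar U)_0$ to a vector space decomposition $U=U_*\oplus T_1\oplus\cdots\oplus T_s$, where $U_*$ is the preimage of $(\bar U)_0$. Choose $b,b'\in T_j$ with $z_j=[b,b']\notin\mathfrak i$. Then $[U,U]\subset\mathfrak i+\sum_j\mathbb Rz_j$. So it suffices to show that the map $\tau(v)=[v,z_j]$ vanishes on $U$.

If $v\in U_*$, or $v\in T_l$ with $l\ne j$, then $[v,b]$ and $[v,b']$ lie in $\mathfrak i$. So $\tau(v)=0$ by (4.2) and the Jacobi identity. Thus $\tau$ factors through the $j$-th irreducible summand of $\bar U/(\bar U)_0$.

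For $A\in H$ we have $Az_j\equiv\kappa z_j$ mod $\mathfrak i$ for some $\kappa\neq0$. Since $A$ fixes the values of $\tau$, we get $\kappa\,\tau(Av)=\tau(v)$. Hence $\ker\tau$ is invariant. If $\tau\ne0$, it is injective on the summand, and then every $A\in H$ acts there as a scalar. This is impossible for an irreducible module of dimension at least two.

*Step 2: $(A-1)U$ centralizes $\mathfrak k^+$ for every $A\in H$.* Let $v\in U$ and $w\in\mathfrak k^+$. Lemma 3.5, applied to $\bar U$, gives $(A-1)w\in[U,U]+\mathfrak i$. By Step 1 and (4.2), this vector commutes with $U$. Therefore
$$[v,w]=A[v,w]=[Av,Aw]=[Av,w].$$

*Step 3.* Let $U'$ be the centralizer of $\mathfrak k^+$ in $U$, and let $\mathfrak k'=I(U')$. Then $U'$ is $H$-invariant, $[\mathfrak k',\mathfrak k^+]=0$, and $[\mathfrak k',\mathfrak k']\subset V_2$.

By Step 2, $H$ fixes $U/U'$ pointwise. By Corollary 3.4(3), the maps induced on $N/\mathfrak k'$ commute with right translations by $\mathfrak k/\mathfrak k'$. So $\Gamma$ permutes the cosets of every ideal between $\mathfrak k'$ and $\mathfrak k$.

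For $a\ge2$, take $\mathfrak j=\mathfrak k'+\bigoplus_{b\ge a}\mathfrak k\cap V_b$. Corollary 3.4(2) gives
$$[U,\mathfrak k\cap V_a]\subset[\mathfrak j,\mathfrak j]\subset V_2\oplus\bigoplus_{b\ge2a}V_b .$$
The left side lies in $V_{a+1}$, and $2<a+1<2a$. So it is zero. Thus $U$ centralizes the ideal $\mathfrak k^+$, and hence so does $\mathfrak k$. ∎

### 4.2 The non-abelian part is a sum of Heisenberg algebras

*Proof of Theorem 4.1(2).* We first split $U$ into commuting invariant *pieces*. If $R_0\ne0$, put $C=V_1$ and take $U$ as the only piece.

If $R_0=0$, use the decomposition of Lemma 2.2. Proposition 2.5, applied to the maps (2.2) on $\langle R\rangle$, shows that $H$ preserves each block and acts trivially on the complex ones. So $U$ is the direct sum of $U\cap C$ and of the spaces $U\cap E_i$ with $E_i$ real. These are the pieces.

Fix a piece $T$ and put $T_0=T\cap U_0$. Suppose $T\neq T_0$, and let $W\subset T$ be minimal among the invariant subspaces that strictly contain $T_0$. Put $B=W/T_0$ and $D=[W,W]$. By part (1) and Lemma 3.5, $[U,W]\subset D$. In particular $D\ne0$.

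**Claim.** $\dim D=1$.

Assume the Claim. By irreducibility, the bracket is a symplectic form on $B$. Since $[T,W]\subset D$, the space $T/T_0$ is the direct sum of $B$ and its centralizer, and the centralizer is invariant. Repeating the argument inside the centralizer, and then for each piece, proves (2).

The Claim is clear if $T\subset E_i$. So let $T=U\cap C$, and suppose $\dim D\ge2$.

The image of $W$ in $\bar U/(\bar U)_0$ is irreducible or zero. By parts (2) and (3) of the induction hypothesis, $D\cap\mathfrak i$ has codimension at most one in $D$. Moreover, $H$ fixes $D\cap\mathfrak i$ pointwise. If $R_0\ne0$, this is (4.2). If $R_0=0$, it follows from Corollary 3.4(3), because $D\cap\mathfrak i\subset[R,R]\cap[C,C]$.

Let $S$ be the Carnot group with Lie algebra $\langle W\rangle/T_0=B\oplus D$. For $F\in\Gamma$ and almost every $x$, the map (2.2) descends to a biLipschitz self-map $f$ of $S$ whose differentials come from $H$. We have the following property.

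> $(*)$ $H$ acts irreducibly on $B$, $\dim D\ge2$, and the $H$-fixed subspace $D_0\subset D$ has codimension at most one.

Suppose $\dim D>2$. We show that all the maps $f$ descend to a quotient of $S$ by a line in $D_0$.

Since $B$ is irreducible, the module $\Lambda^2B$ is semisimple, and so is its quotient $D$. Write $D=D_0\oplus D_1$ with $D_1$ invariant. Let $\lambda\ne0$ be a functional on $D$ that vanishes on $D_1$. The form $\omega=\lambda([\cdot,\cdot])$ on $B$ is invariant and nonzero, hence nondegenerate. So $H$ acts on $B$ with determinant one.

If $D_1\ne0$, the $D_1$-component of the bracket is also nondegenerate, so $H$ acts on $D_1$ by $\pm1$. It follows that each $f$ preserves Haar measure.

Fix $Y\in B$, and consider the horizontal vector field $w=(df)^{-1}Y$ on $S$. For every test function $\psi$,
$$\int w\psi=\int \big(Y(\psi\circ f^{-1})\big)\circ f=\int Y(\psi\circ f^{-1})=0 .$$
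Thus $\operatorname{div}w=0$.

Put $\varphi=\omega(f_1,Y)$. For $X\in B$ we have $X\varphi=\omega(df\,X,Y)=\omega(X,w)$. Let $p_i,q_i$ be a symplectic basis for $\omega$. Then
$$w=\sum_i\big((p_i\varphi)\,q_i-(q_i\varphi)\,p_i\big),\qquad \operatorname{div}w=-\zeta\varphi,\qquad\text{where }\ \zeta=\sum_i[p_i,q_i].$$
The vector $\zeta$ is fixed by $H$, and it is nonzero since $\lambda(\zeta)\neq0$. As $Y$ was arbitrary, $\zeta$ kills $f_1$. By Lemma 3.2(2), $f$ commutes with the flow of $\zeta$, so it descends to $S/\mathbb R\zeta$. Property $(*)$ still holds there. By repeating this step, we may assume $\dim D=2$.

Now the determinant of $\lambda([\cdot,\cdot])$ is a homogeneous polynomial in two variables. So this form is degenerate for some nonzero $\lambda\in D^*\otimes\mathbb C$, and a vector in its kernel has rank at most one. By irreducibility, the subspace $R$ of $S$ is all of $B$, and its subspace $R_0$ is zero. So $S$ is a block sum. It is not a single real block, since $\dim D=2$.

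By (2.1) and Proposition 2.5, $H$ preserves each block of $S$ and acts trivially on the complex ones. This contradicts irreducibility and proves the Claim. ∎

*Proof of Theorem 4.1(3).* It suffices to show that the modules $W_j/U_0$ are pairwise inequivalent. Let $F\in\Gamma$ and $l\ne j$.

The function $F_1$ mod $W_l$ is killed by $W_l$, and $W_l$ commutes with $W_j$. So the action of $dF(x)$ on $W_j/U_0$ is constant along $e$-lines for $e\in W_l$. If the two modules were equivalent, the same would hold for the action on $W_l/U_0$. Lemma 2.1, applied to $F_1$ mod $U_0$, would then show that this action is constant. So $H$ would act trivially on $W_l/U_0$, which is irreducible of dimension at least two. This is a contradiction. ∎

## 5. The normal form

In this section we deduce the results stated in the Introduction.

*Proof of Theorem 1.1.* Let $H=H(\Gamma(N))$. Since $\Gamma(N)$ contains the affine maps, $H$ is normal in the group of graded automorphisms. So $U$ is invariant under that group.

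Let $\Gamma$ be the group of those $F\in\Gamma(N)$ with $dF(x)\in H$ a.e. Every element of $\Gamma(N)$ differs from an element of $\Gamma$ by a graded automorphism, which may be placed on either side. So $H(\Gamma)=H$, and $\Gamma$ is normalized. The ratios act trivially on $\mathfrak n_0$, so Theorem 4.1 applies. This gives (1).

By Lemma 3.5, every $e\in(A-1)W_j$ satisfies $[e,V_1]\subset[W_j,W_j]=\mathbb Rz_j$. As $z_j$ is central, it follows that $[e,\mathfrak n]\subset\mathbb Rz_j$. These vectors $e$ span $W_j$ modulo $U_0$, because $W_j/U_0$ is irreducible and non-trivial. Choosing a complement $B_j$ of $U_0$ in $W_j$ inside their span gives (2).

Finally, if $F\in\Gamma$, then $F_1(x)-x_1$ is constant modulo $U$. So $F$ induces a left translation on $N/\mathfrak k$. This gives (3). ∎

*Proof of Theorem 1.2.* We keep the notation of the previous proof. The center of $\mathfrak k$ is $I(U_0)+\sum_j\mathbb Rz_j$. We first show that $\Gamma$ commutes with right translations by this center.

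As there is no Euclidean factor, $V_1$ contains no nonzero central vector. Lemma 3.5 with $W=U_0$ therefore shows that $H$ fixes $U_0$ pointwise. So Corollary 3.4(3) applies to $I(U_0)$.

Now suppose $z_j\notin I(U_0)$. Then no nonzero $e\in U_0$ has $[e,\mathfrak n]\subset\mathbb Rz_j$. Hence $B_j=\{e\in W_j:[e,\mathfrak n]\subset\mathbb Rz_j\}$, and this space is $H$-invariant. So is its centralizer $C$ in $V_1$, and $V_1=B_j\oplus C$. As $\langle B_j\rangle$ is not a direct factor, $z_j\in[C,C]$. So Corollary 3.4(3) applies to $\mathbb Rz_j$ as well.

Let $F_u\in\Gamma$. Condition (a) follows from what we have just proved. Condition (b) holds because $H$ preserves each $W_j$ and fixes $z_j$. The map in (b) is, up to a translation, the one induced by (2.2) on $\langle W_j\rangle/(U_0\oplus\mathbb Rz_j)$.

By Theorem 1.1(1), the derivative of $F_u$ along $X\in V_1$, in the left invariant frame, is
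$$X+[X,u]+Xu-\tfrac12[u,Xu],\qquad\text{where }\ [u,Xu]=\sum_j[v_j,Xv_j].\tag{5.1}$$
This vector is horizontal exactly when (c) holds. The converse follows from Proposition 6.1 below. ∎

*Proof of Corollary 1.3.* The group $H$ acts trivially on $\mathfrak n/\mathfrak k$ and on the center of $\mathfrak k$. It acts symplectically on $U/U_0$. So its elements have determinant one.

If the rank one elements of $V_1$ commute, then $m=0$ and $\mathfrak k$ is abelian. Conditions (a) and (c) are then linear, and $F_u\circ F_{u'}=F_{u+u'}$. The maps $F_u$ are exactly the biLipschitz maps that preserve each coset of $\mathfrak k$ and commute with right translations by $\mathfrak k$. So they form a normal subgroup. ∎

*Proof of Corollary 1.4.* Suppose (1.1) has a nonzero solution $u$ in some $\pi$. For a suitable vector $v$, the function $x\mapsto\operatorname{Re}\langle\pi(x)u,v\rangle$ is a non-constant solution of (1.1) on $N$. It is bounded together with all its left invariant derivatives.

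This solution is a contact vector field, and its flow consists of smooth biLipschitz maps. The maps induced on $N_0$ are smooth, hence affine by [CO]. The flow is not affine on $N$, because affine flows have polynomial generators and a bounded polynomial is constant.

Conversely, suppose there is no such solution. Then no nonzero $e\in V_1$ satisfies $[X,e]=\xi(X)z$ for all $X\in V_1$ with $z$ central. Indeed, we could take $\xi\ne0$, allowing $z=0$, and $e+iz$ would solve (1.1) for the character $e^{i\xi}$. So Theorem 1.2 applies and $m=0$. Each $u$ in that theorem is then a solution of (1.1) of polynomial growth.

Our assumption is the Rockland condition for the graded system (1.1). Such a system is hypoelliptic ([HN]; see [DH] for graded systems). By the closed graph theorem, the derivatives of a solution on a ball are bounded by its supremum on a larger ball.

The system is invariant under $u\mapsto\delta_t^{-1}\circ u\circ\delta_t$, where $\delta_t$ are the dilations. Letting $t\to\infty$ in the estimate shows that all derivatives of high order of a solution of polynomial growth vanish. So $u$ is a polynomial. Since $u_1$ is Lipschitz, $dF_u$ is constant, and $F_u$ is affine. ∎

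## 6. Examples of biLipschitz maps

In this section we show that the conditions of Theorem 1.2 are sufficient, and we work out three cases.

**Proposition 6.1.** *Let $U\subset V_1$ be any subspace with properties (1) and (2) of Theorem 1.1. If $u:N\to I(U)$ satisfies (a), (b) and (c), then $F_u$ is biLipschitz.*

*Proof.* By (5.1), $F_u$ maps almost every $X$-line to a horizontal curve with bounded velocity $X+Xu_1$. Since $F_u$ is continuous, it is Lipschitz.

The map $F_u$ preserves each coset of $\mathfrak k=I(U)$ and commutes with the center of $\mathfrak k$. By (b), it is bijective on each coset modulo this center. So $F_u$ is a continuous bijection, and hence a homeomorphism.

Its differential is the identity on $V_1/U$ and on $U_0$, and has a bounded inverse on $U/U_0$. So $(dF_u)^{-1}$ is bounded. By the analytic characterization of quasiconformality [HKST, Theorem 9.8], $F_u$ is quasiconformal. Its inverse is then a Sobolev map with bounded differential, hence Lipschitz. ∎

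**Example 6.2 (jet spaces).** Let $N=J^k(\mathbb R^n,\mathbb R^l)$ with $k\ge2$. Its Lie algebra is $\mathbb R^n\ltimes\mathcal P$, where $\mathcal P$ is the space of polynomial maps $\mathbb R^n\to\mathbb R^l$ of degree at most $k$. The first layer is $\mathbb R^n\oplus\mathcal P_k$, where $\mathcal P_k$ is the homogeneous part of degree $k$.

The space $\mathcal P_k$ is spanned by the rank one elements $\xi^k\otimes y$. It is also the centralizer of $[\mathfrak n,\mathfrak n]$ in $V_1$. So $R=\mathcal P_k$, and $N_0$ is trivial. By Lemma 3.5, $U\subset\mathcal P_k$.

Thus every quasiconformal self-map of $N$ is, up to an affine map, translation of the fibers by the $k$-jet of a function $\mathbb R^n\to\mathbb R^l$ with Lipschitz $k$-th derivatives. For $n=l=1$ this is the description in [X1].

**Example 6.3 (no real element of rank at most one).** Let $V_1=\mathbb C\oplus\mathbb C$ and $V_2=\mathbb R\oplus\mathbb C$, with
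$$[(w,c),(w',c')]=\big(\operatorname{Im}(\bar ww'),\ wc'-w'c\big).$$
Every nonzero real vector of $V_1$ has rank at least two. The subspace $W=0\oplus\mathbb C$ lies in $R$ and generates an abelian ideal. The quotient by this ideal is the Heisenberg group, with coordinates $(w,t)$. So $N_0$ is trivial.

Write $w=x+iy$, and put $X=\partial_x-\frac y2\partial_t$ and $Y=\partial_y+\frac x2\partial_t$. Let $h(w,t)$ be a complex function, and set
$$u_1=(0,-Xh),\qquad u_2=(0,h).$$
Then (1.1) is the tangential Cauchy–Riemann equation $(X+iY)h=0$. For every $s>0$, the function $h=\exp(-s(|w|^2+4it))$ is a solution with bounded left invariant derivatives.

By Proposition 6.1, the biLipschitz group is infinite dimensional. The complex Heisenberg groups also have no real element of rank at most one, yet all their quasiconformal maps are affine. So neither the real nor the complex rank condition can replace the one in Corollary 1.4.

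**Example 6.4 ($U$ need not lie in $R$).** Let $\mathcal P$ be the space of real polynomials of weighted degree at most two on the Heisenberg group. Let the Heisenberg algebra $\mathfrak h$ act on $\mathcal P$ by the negatives of the right invariant fields. Then $\mathfrak n=\mathfrak h\ltimes\mathcal P$ is a 3-step Carnot algebra. Its first layer is spanned by $X$, $Y$ and the polynomials $x^2,xy,y^2,t$.

Let $h$ be a smooth compactly supported function on the Heisenberg group. Let $u(g)\in\mathcal P$ be the Taylor polynomial of $g'\mapsto h(gg')$. This function solves (1.1), so $F_u$ is biLipschitz.

For suitable $h$, the coefficient of $t$ in $u_1$ is not affine. The polynomial $t$ does not commute with $[X,Y]$, so $U\not\subset R$ by (2.3). The elements of rank at most one therefore do not account for all the flexible directions.

## References

[CT] L. Capogna, P. Tang, *Uniform domains and quasiconformal mappings on the Heisenberg group*, Manuscripta Math. 86 (1995).

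[CO] M. Cowling, A. Ottazzi, *Global contact and quasiconformal mappings of Carnot groups*, arXiv:1408.1778.

[DH] S. Dave, S. Haller, *Graded hypoellipticity of BGG sequences*, Ann. Global Anal. Geom. 62 (2022).

[DFX] T. Dymarz, D. Fisher, X. Xie, *A Tukia-type theorem for nilpotent Lie groups and quasi-isometric rigidity of solvable groups*, arXiv preprint, 2023.

[HKST] J. Heinonen, P. Koskela, N. Shanmugalingam, J. Tyson, *Sobolev classes of Banach space-valued functions and quasiconformal mappings*, J. Anal. Math. 85 (2001).

[HN] B. Helffer, J. Nourrigat, *Caractérisation des opérateurs hypoelliptiques homogènes invariants à gauche sur un groupe de Lie nilpotent gradué*, Comm. Partial Differential Equations 4 (1979).

[KMX1] B. Kleiner, S. Müller, X. Xie, *Pansu pullback and rigidity of mappings between Carnot groups*, arXiv:2004.09271.

[KMX2] B. Kleiner, S. Müller, X. Xie, *Sobolev mappings between nonrigid Carnot groups*, arXiv:2112.01866.

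[LX] E. Le Donne, X. Xie, *Rigidity of fiber-preserving quasisymmetric maps*, Rev. Mat. Iberoam. 32 (2016).

[OW] A. Ottazzi, B. Warhurst, *Contact and 1-quasiconformal maps on Carnot groups*, J. Lie Theory 21 (2011).

[P1] P. Pansu, *Croissance des boules et des géodésiques fermées dans les nilvariétés*, Ergodic Theory Dynam. Systems 3 (1983).

[P2] P. Pansu, *Métriques de Carnot–Carathéodory et quasiisométries des espaces symétriques de rang un*, Ann. of Math. 129 (1989).

[X1] X. Xie, *Quasiconformal maps on model filiform groups*, Michigan Math. J. 64 (2015).

[X2] X. Xie, *Quasiconformal maps on non-rigid Carnot groups*, arXiv preprint, August 2013.
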